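# A short proof that the Chern character takes linear Koszul duality to the Fourier transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mirković and Riche proved, under an injectivity hypothesis, that Riemann–Roch maps intertwine linear Koszul duality in equivariant K-homology with the Fourier isomorphism in equivariant Borel–Moore homology. We give a short direct proof that needs no such hypothesis. The two transforms are compared on a single space, the region where a bilinear function has nonpositive real part.

## 1. Introduction

Let $G$ be a connected complex reductive group, $X$ a smooth proper $G$-variety, and $V$ a finite-dimensional $G$-module. Let $F_1,F_2\subset X\times V$ be $G$-stable subbundles, of ranks $r_1,r_2$. Put $\Gamma=G\times\mathbb G_m$, where $t\in\mathbb G_m$ acts trivially on $X$ and by $t^{-2}$ on $V$. Let $V^\vee$ be the dual $\Gamma$-module and $F_i^\perp\subset X\times V^\vee$ the annihilator of $F_i$. Set
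$$Z=F_1\times_VF_2,\qquad Z'=F_1^\perp\times_{V^\vee}F_2^\perp .$$
We write $\mathsf K$ for the Grothendieck group of $\Gamma$-equivariant coherent sheaves and $\mathsf H$ for equivariant Borel–Moore homology with complex coefficients. The product of the graded pieces of $\mathsf H$ is $\widehat{\mathsf H}$. The maps in the following statement are those of [MR], and are recalled in §2.

**Theorem.** *For all $F_1,F_2$,*
$$\overline{\mathrm{RR}}\circ\mathbf i\circ\mathbf D\circ\mathbf{Koszul}
=\mathfrak{Fourier}\circ\underline{\mathrm{RR}}
\qquad\text{as maps }\ \mathsf K(Z)\to\widehat{\mathsf H}(Z').$$

### Previous results

The Fourier isomorphism is due to Kashiwara and was applied to graded Hecke algebras by Evens and Mirković [EM]. Linear Koszul duality is constructed in [MR2, MR3].

Mirković and Riche [MR, Theorem 1.9.1] proved the Theorem assuming that the pushforward
$$\mathsf H(Z')\longrightarrow \mathsf H\bigl(F_1^\perp\times_{V^\vee}(X\times V^\vee)\bigr)\tag{1}$$
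is injective, and remarked that this is probably unnecessary. I know of no other proof. They check that each of the six maps is compatible with changing $F_1$ and with changing $F_2$, and use injectivity to reduce to $F_1=X\times V$, $F_2=0$. This takes three sections and an appendix of base-change diagrams. It also relies on the functoriality theorems for Koszul duality of dg-schemes in [MR3].

### What is new

We remove the injectivity hypothesis, which can fail (§7), and replace the reduction by three short lemmas. The subbundles are never varied. About Koszul duality and the Fourier–Sato transform we use only their defining formulas, and not even that they are equivalences.

The idea is as follows. The pairing $w=\langle\xi,v\rangle$ is a function on $M=F_1\times F_2^\perp$. Its zero locus contains a vector bundle over $Z$ and a vector bundle over $Z'$, so classes on $Z$ and on $Z'$ can be compared there.

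- A homology class and its Fourier transform become equal in $\{\operatorname{Re}w\le0\}$ (Lemma 1).
- A K-class and its Koszul dual, after dualizing and twisting, become equal in $\{w=0\}$ modulo vector bundles restricted from $M$ (Lemmas 2 and 3).

These vector bundles contribute nothing in homology, because $\{w=0\}$ is a boundary in $\{\operatorname{Re}w\le0\}$.

### Credit

Passing to a fibrewise linear function is the idea of dimensional reduction, due to Kontsevich–Soibelman and Davison [Da] in cohomology, and to Isik [Is], Shipman and Hirano for coherent sheaves. Pădurariu and Toda [PT, §7] compare those two reductions by a Chern character. Working modulo vector bundles on a hypersurface comes from Orlov's singularity category, and Shoemaker [Sh] constructs a Chern character on that quotient using a half-space. The map $\theta$ of §4 is the cosection-localized Gysin map of Kiem and Li [KL], in the two-periodic form given by Oh and Sreedhar [OS] after Polishchuk–Vaintrob and Chiodo. We use no theorem from these works.

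## 2. Definitions and standard facts

All sheaves, maps and characteristic classes are $\Gamma$-equivariant. Put $Y=X\times X$. We assume $X$ connected; otherwise the argument applies to each component of $Y$. On any space over $Y$, the symbols $F_i$, $F_i^\perp$ and $T_i$ also denote the pullbacks of $F_i$, $F_i^\perp$ and $T_X$ from the $i$-th factor.

In [MR], both transforms end with a twist by the automorphism $t\mapsto t^{-1}$ of $\mathbb G_m$. This twist commutes with $\mathbf D$, $\mathbf i$ and $\overline{\mathrm{RR}}$ by transport of structure, so we omit it on both sides.

### 2.1. Standard facts

Besides the usual operations on sheaves, we use the following results.

**(K)** [Th, 2.7, 4.1, 5.8] For $S_0\subset S$ closed and invariant, the sequence $\mathsf K(S_0)\to\mathsf K(S)\to\mathsf K(S\setminus S_0)\to0$ is exact. Pullback to a vector bundle is bijective on $\mathsf K$. If $S$ is smooth, $\mathsf K(S)$ is generated by vector bundles.

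**(RR)** [EG, Theorem 3.1], followed by the cycle map [Fu, Ch. 19]. The Riemann–Roch map $\tau:\mathsf K\to\widehat{\mathsf H}$ commutes with proper pushforward, and $\tau(E\otimes x)=\operatorname{ch}(E)\tau(x)$ for a vector bundle $E$. Moreover $\tau(f^*x)=\operatorname{td}(T_f)f^*\tau(x)$ when $f$ is a vector bundle projection, or an l.c.i. morphism of schemes that embed equivariantly in smooth ones. Here $T_f$ is the virtual relative tangent bundle.

**(GD)** [Ha]; equivariantly, [MR3, §2.1]. Grothendieck duality gives an involution $\mathrm D$ of $\mathsf K(Z')$. For every equivariant closed embedding of $Z'$ in a smooth variety $S$, it is induced by $R\mathcal Hom_S(-,\omega_S[\dim S])$.

### 2.2. The Fourier map

Let $R\Gamma_c(S)$ be the $!$-pushforward of $\mathbb C_S$ to the equivariant derived category of a point. For constructible complexes we suppress even shifts, and $\operatorname{Hom}$ means graded Hom. Thus
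$$\mathsf H(S)=\operatorname{Hom}(R\Gamma_c(S),\mathbb C).$$
Pushforward along a closed embedding is precomposition with restriction. Pullback to a vector bundle is precomposition with integration along the fibres. We integrate using complex orientations. Integration commutes with base change and is compatible with composition (Fubini).

Let $p_i:F_i\to V$ and $p_i':F_i^\perp\to V^\vee$ be the projections, which are proper. Put $P_i=p_{i!}\mathbb C$ and $P_i'=p'_{i!}\mathbb C$. For a complex $P$ on $V$ set
$$I(P)=R\Gamma_c(F_2,p_2^*P),\qquad\text{so that}\quad I(P_i)=R\Gamma_c(F_i\times_VF_2).$$
Let $\operatorname{tr}:I(P_2)\to\mathbb C$ be restriction to the diagonal $F_2$ followed by integration. Adjunction for $p_2$ and Poincaré duality on $F_2$ give
$$\operatorname{Hom}(P_1,P_2)\xrightarrow{\ \sim\ }\mathsf H(Z),\qquad u\mapsto\operatorname{tr}\circ I(u).\tag{2}$$
This is the standard isomorphism used in [MR, §1.3]. Indeed, that isomorphism is Verdier duality, $\operatorname{Hom}(P_1,\mathbb DP_2)=\operatorname{Hom}(R\Gamma_c(V,P_1\otimes P_2),\mathbb C)$, combined with the self-duality of $P_2$. The projection formula identifies $R\Gamma_c(V,P\otimes P_2)$ with $I(P)$, and the self-duality pairing with $\operatorname{tr}$.

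In the same way, using $F_2^\perp$, we define $I'$, $\operatorname{tr}'$ and $\operatorname{Hom}(P_1',P_2')\cong\mathsf H(Z')$.

Let $Q=\{(v,\xi)\in V\times V^\vee:\operatorname{Re}\langle\xi,v\rangle\le0\}$, with projections $q,q'$. The Fourier–Sato transform is $\mathfrak F=q'_!q^*$. By base change, $\mathfrak FP_i$ is the $!$-pushforward to $V^\vee$ of the constant sheaf on
$$\{(x,v,\xi): v\in F_{i,x},\ \operatorname{Re}\langle\xi,v\rangle\le0\}.$$
Restricting to $\xi\in F_{i,x}^\perp$ and integrating in $v$ gives $\epsilon_i:\mathfrak FP_i\to P_i'$. This is an isomorphism: for any other $(x,\xi)$, the vector $v$ ranges over a closed half-space, which has no compactly supported cohomology. Using (2), define
$$\Phi:\mathsf H(Z)\to\mathsf H(Z'),\qquad u\mapsto\epsilon_2\circ\mathfrak F(u)\circ\epsilon_1^{-1}.$$

The orientation used in $\epsilon_i$ is left unspecified in [MR]. Their statement and proof require the conjugate complex orientation (see §7), which multiplies $\epsilon_i$ by $(-1)^{r_i}$. Thus
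$$\mathfrak{Fourier}=(-1)^{r_1-r_2}\,\Phi.\tag{3}$$

### 2.3. The other maps

Put $A=F_1\oplus F_2$ on $Y$, and let $\sigma:A\to V$ be $(v_1,v_2)\mapsto v_1-v_2$, so that $Z=\ker\sigma$. A coherent sheaf $N$ on $Z$ is a module over $\operatorname{Sym}A^\vee$. It is the sum of its $\mathbb G_m$-weight pieces $N_j$, which are coherent on $Y$, and $A^\vee$ raises the weight by $2$.

Let $\mathcal J$ be a bounded injective resolution of $\Omega=\mathcal O_X\boxtimes\omega_X[\dim X]$. By definition ([MR2, §§1.2, 1.6, 1.7], [MR3, §3.1]), the Koszul dual of $N$ is the complex of $\operatorname{Sym}V$-modules
$$\kappa(N)=\bigoplus_{j,k}\operatorname{Sym}V\otimes\Lambda^kA\otimes\mathcal Hom_{\mathcal O_Y}(N_j,\mathcal J)\,[j+k].\tag{4}$$
Its differential is the signed sum of the differential of $\mathcal J$, contraction with $\sigma$, and $\sum_l(e_l\wedge)\otimes e_l^\vee$. Here $e_l,e_l^\vee$ are dual local bases of $A,A^\vee$. The class $\mathbf{Koszul}[N]$ is the alternating sum of the cohomology sheaves of $\kappa(N)$, which live on $Z'\subset Y\times V^\vee$. The choice of $\sigma$ rather than $-\sigma$ is immaterial: $\xi\mapsto-\xi$ is the action of a central element of $\Gamma$, so it is the identity on $\mathsf K$.

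The automorphism $\mathbf D$ of $\mathsf K(Z')$ is induced by
$$R\mathcal Hom_{F_1^\perp\times F_2^\perp}\bigl(-,\ \mathcal O\boxtimes\omega_{F_2^\perp}[\dim F_2^\perp]\bigr).$$
A sheaf on $Z'$ is the direct sum of its parts of even and odd weight, and $\mathbf i$ changes the sign of the class of the odd part. Finally, the Riemann–Roch maps of [MR, §1.8], written with Todd classes of vector bundles, are
$$\underline{\mathrm{RR}}(c)=\frac{\tau(c)}{\operatorname{td}(F_2)\operatorname{td}(T_2)},\qquad
\overline{\mathrm{RR}}(d)=\frac{\tau(d)}{\operatorname{td}(F_1^\perp)\operatorname{td}(T_2)}.$$

## 3. The Fourier map and the half-space

Write points of $M=F_1\times F_2^\perp$ as $(x_1,v;x_2,\xi)$. The function $w=\langle\xi,v\rangle$ is $\Gamma$-invariant. Let $M_0$ be its zero scheme, and put $M_-=\{\operatorname{Re}w\le0\}$. Then $M_0$ contains the closed subschemes
$$\widetilde Z=\{v\in F_{2,x_2}\},\qquad \widetilde Z'=\{\xi\in F_{1,x_1}^\perp\}.$$
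The first is the vector bundle $F_2^\perp$ over $Z$. The second is the vector bundle $F_1$ over $Z'$. Pulling back to these bundles and then pushing forward defines maps
$$\mathsf K(Z)\xrightarrow{\ a\ }\mathsf K(M_0)\xleftarrow{\ b\ }\mathsf K(Z'),\qquad
\mathsf H(Z)\xrightarrow{\ \alpha\ }\mathsf H(M_-)\xleftarrow{\ \beta\ }\mathsf H(Z').$$

**Lemma 1.** *The map $\beta$ is bijective, and $\Phi=\beta^{-1}\alpha$.*

*Proof.* Let $P$ be a complex on $V$. By base change, $I'(\mathfrak FP)$ is $R\Gamma_c$ of the pullback of $P$ to
$$\{(v;x_2,\xi)\in V\times F_2^\perp:\operatorname{Re}\langle\xi,v\rangle\le0\}.$$
The closed subset where $v\in F_{2,x_2}$ is the vector bundle $F_2\times_XF_2^\perp$ over $F_2$. Restricting to it and integrating in $\xi$ gives a map $\rho_P:I'(\mathfrak FP)\to I(P)$, natural in $P$.

For $P=P_i$, base change gives
$$I'(\mathfrak FP_i)=R\Gamma_c\bigl(\{(x,v;x_2,\xi)\in F_i\times F_2^\perp:\operatorname{Re}\langle\xi,v\rangle\le0\}\bigr),$$
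and describes the two maps out of this object:

- $\rho_{P_i}$ restricts to $v\in F_{2,x_2}$ and integrates in $\xi$;
- $I'(\epsilon_i)$ restricts to $\xi\in F_{i,x}^\perp$ and integrates in $v$.

For $i=1$ the space is $M_-$. So $\alpha$ is precomposition with $\rho_{P_1}$, and $\beta$ is precomposition with the isomorphism $I'(\epsilon_1)$. In particular, $\beta$ is bijective.

For $i=2$, Fubini gives
$$\operatorname{tr}\circ\rho_{P_2}=\operatorname{tr}'\circ I'(\epsilon_2),$$
since both sides restrict to $\{x=x_2\}=F_2\times_XF_2^\perp$ and integrate over it.

Now let $h=\operatorname{tr}\circ I(u)\in\mathsf H(Z)$. By this identity and the naturality of $\rho$,
$$\beta(\Phi h)=\operatorname{tr}'\circ I'(\epsilon_2)\circ I'(\mathfrak Fu)
=\operatorname{tr}\circ\rho_{P_2}\circ I'(\mathfrak Fu)
=\operatorname{tr}\circ I(u)\circ\rho_{P_1}=\alpha(h).\qquad\square$$

The maps $\alpha$ and $\beta$ are homogeneous and linear over $H_\Gamma^\bullet(Y)$. Hence Lemma 1 also holds for $\widehat{\mathsf H}$, and $\Phi$ commutes with multiplication by Todd classes of bundles on $Y$.

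## 4. The K-group of the hypersurface

View $M$ as the vector bundle $F_1$ over the smooth variety $S=X\times F_2^\perp$. The function $w$ is linear on the fibres. It is given by the section $s=\xi|_{F_1}$ of $F_1^\vee$, whose zero scheme is $Z'\subset S$.

For a coherent sheaf $\mathcal G$ on $M_0$, consider
$$\bigl(\mathcal G\otimes\Lambda^\bullet F_1^\vee,\ \ \delta=\iota_v+s\wedge\bigr),\tag{5}$$
where $\iota_v$ is contraction with the tautological vector. Since $\delta^2=w=0$, this is a two-periodic complex.

For local sections $e$ of $F_1$ and $f$ of $F_1^\vee$, the anticommutators of $\delta$ with $f\wedge$ and $\iota_e$ are $f(v)$ and $s(e)$. These functions therefore annihilate the cohomology, which is thus coherent on $\{v=0,\ s=0\}=Z'$. By the periodic long exact sequence, $[\mathcal H^{\rm even}]-[\mathcal H^{\rm odd}]$ is additive in $\mathcal G$. It defines a homomorphism
$$\theta:\mathsf K(M_0)\to\mathsf K(Z').$$

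If $w\not\equiv0$, let $R\subset\mathsf K(M_0)$ be the subgroup generated by restrictions of vector bundles on $M$. If $w\equiv0$, put $R=0$.

**Lemma 2.** *Every $x\in\mathsf K(M_0)$ satisfies $x\equiv b(\theta x)\pmod R$.*

*Proof.* It suffices to prove the following three statements.

*(i) $\mathsf K(M_0)=\operatorname{im}b+R$.* The open set $M_0\setminus\widetilde Z'$ is the vector bundle $\ker s$ over $S\setminus Z'$, and is empty if $w\equiv0$. By (K), every class on it is the pullback of a combination of vector bundles on $S$. So, after subtracting an element of $R$, a class on $M_0$ restricts to zero there. By (K) again, it is then pushed forward from $\widetilde Z'$ and lies in $\operatorname{im}b$.

*(ii) $\theta b=\mathrm{id}$.* Let $\mathcal G$ be the pullback to $\widetilde Z'$ of a sheaf $\mathcal G_0$ on $Z'$. Then $s$ acts by zero, and (5) is the Koszul resolution of $\mathcal G_0$ placed on the zero section.

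*(iii) $\theta(R)=0$.* Let $w\not\equiv0$ and let $E$ be a vector bundle on $M$. On $E\otimes\Lambda^\bullet F_1^\vee$ we have $\delta^2=w$, and multiplication by $w$ is injective. If $\delta y=wz$, then $wy=w\,\delta z$, so $y=\delta z$. Thus (5) is exact for $\mathcal G=E|_{M_0}$. $\square$

## 5. Unwinding Koszul duality

For a vector bundle $E$ put $\lambda(E)=(-1)^{\operatorname{rk}E}[\det E]$. This is multiplicative in exact sequences, and $\lambda(E^\vee)=\lambda(E)^{-1}$. The complex $\omega[\dim]$ of a smooth variety with tangent bundle $T$ has class $\lambda(T)^{-1}$. We will use the exact sequences
$$0\to F_i^\perp\to V^\vee\to F_i^\vee\to0.\tag{6}$$

**Lemma 3.** *For $c\in\mathsf K(Z)$,*
$$\mathbf i\,\mathbf D\,\mathbf{Koszul}(c)=\lambda(F_1)\lambda(F_2)^{-1}\,\theta(ac).$$

*Proof.* We may take $c=[N]$. Consider the following complexes of coherent sheaves on $Y\times V^\vee$, with tensor products taken over $\mathcal O_Y$:
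$$C=\bigoplus_{j,k}N_j\otimes\Lambda^kA^\vee\otimes\operatorname{Sym}V\,[-j-k],$$
$$\overline C=\bigoplus_{j,k}N_j\otimes\Lambda^kF_1^\vee\otimes\operatorname{Sym}(V/F_2)\,[-j-k].$$
The differential of $C$ is $\iota_{v_1}+\iota_{v_2}+(\xi|_{F_1}\wedge)-(\xi|_{F_2}\wedge)$. Its square is $\langle\xi,v_1-v_2\rangle$, which acts by zero. The differential of $\overline C$ is $\iota_{v_1}+(\xi|_{F_1}\wedge)$.

*Step 1.* The pullback of $N$ to $\widetilde Z$ is $N\otimes\operatorname{Sym}(V/F_2)$. So $\overline C$ is the complex (5) for this sheaf, except that its parity is $j+k$ rather than $k$. In particular its total cohomology is coherent on $Z'$. All factors other than $N_j$ have even weights, so $\mathbf i$ corrects the parity:
$$\mathbf i[\overline C]=\theta(ac).$$

*Step 2.* Project $\Lambda^\bullet F_2^\vee$ onto its top degree, and $\operatorname{Sym}V$ onto $\operatorname{Sym}(V/F_2)$. This kills the images of $\iota_{v_2}$ and $\xi|_{F_2}\wedge$, so it gives a chain map
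$$C\to\overline C\otimes\det F_2^\vee[-r_2].$$
Filter both sides by $j$ plus the exterior degree in $F_1^\vee$. This filtration is finite in each cohomological degree, and only the differential $\xi|_{F_2}\wedge$ survives on the associated graded. There the map is the Koszul quasi-isomorphism
$$\Lambda^\bullet F_2^\vee\otimes\operatorname{Sym}V\to\operatorname{Sym}(V/F_2)\otimes\det F_2^\vee[-r_2]$$
tensored with the sheaves $N_j\otimes\Lambda^kF_1^\vee$. Both of these complexes are bounded and $\mathcal O_Y$-flat, so tensoring preserves the quasi-isomorphism. Hence
$$[C]=\lambda(F_2)^{-1}[\overline C].$$

*Step 3.* Term by term, formula (4) says that
$$\kappa(N)=\mathcal Hom_{Y\times V^\vee}(C,\ \mathcal J\otimes\operatorname{Sym}V),$$
since transposition exchanges contraction and exterior multiplication. The terms of $C$ are pulled back from coherent sheaves on $Y$, and $\mathcal J$ is bounded. By flat base change, this complex therefore computes $R\mathcal Hom(C,\Omega\boxtimes\mathcal O_{V^\vee})$.

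Applying (GD) to the embeddings of $Z'$ in $Y\times V^\vee$ and in $F_1^\perp\times F_2^\perp$ gives
$$\mathbf{Koszul}(c)=\lambda(T_1)\lambda(V^\vee)\,\mathrm D[C],\qquad
\mathbf D=\lambda(T_1)\lambda(F_1^\perp)\,\mathrm D.$$
The involution $\mathrm D$ inverts twists by line bundles. So, by (6),
$$\mathbf D\,\mathbf{Koszul}(c)=\lambda(F_1^\perp)\lambda(V^\vee)^{-1}[C]=\lambda(F_1)[C].$$

The bundles $\det F_i$ have even weight, so tensoring with them commutes with $\mathbf i$. The three steps together give the lemma. $\square$

## 6. Proof of the Theorem

Let $\bar\tau:\mathsf K(M_0)\to\widehat{\mathsf H}(M_-)$ be $\tau$ followed by pushforward. We first show that $\bar\tau(R)=0$.

We may assume $w\not\equiv0$. Since $w$ is invariant, the divisor $M_0$ has equivariantly trivial normal bundle. For a vector bundle $E$ on $M$, (RR) gives
$$\tau(E|_{M_0})=\operatorname{ch}(E)\operatorname{td}(T_M)\,[M_0].$$
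By the projection formula, it suffices to show that $[M_0]$ vanishes in $\mathsf H(M_-)$. Under Poincaré duality on $M$, the class $[M_0]\in H^2_\Gamma(M,M\setminus M_0)$ is the pullback by $w$ of the generator of $H^2(\mathbb C,\mathbb C\setminus0)$ [Fu, §19.1]. Its image in $H^2_\Gamma(M,M\setminus M_-)$ is therefore pulled back from $H^2(\mathbb C,\{\operatorname{Re}z>0\})=0$, as required.

Now let $c\in\mathsf K(Z)$ and put $d=\theta(ac)$. Lemma 2 gives $\bar\tau(ac)=\bar\tau(bd)$. By (RR) this reads
$$\alpha\bigl(\operatorname{td}(F_2^\perp)\,\tau(c)\bigr)=\beta\bigl(\operatorname{td}(F_1)\,\tau(d)\bigr).$$
By Lemma 1,
$$\Phi(\tau(c))=\frac{\operatorname{td}(F_1)}{\operatorname{td}(F_2^\perp)}\,\tau(d).\tag{7}$$

On Chern roots one sees that $\operatorname{td}(E)=e^{c_1(E)}\operatorname{td}(E^\vee)$. Together with (6), this gives
$$\operatorname{ch}\lambda(F_i)=(-1)^{r_i}\,\frac{\operatorname{td}(F_i)\operatorname{td}(F_i^\perp)}{\operatorname{td}(V^\vee)}.$$
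Using Lemma 3, then (7), then (3), we obtain
$$\begin{aligned}
\overline{\mathrm{RR}}\bigl(\mathbf i\,\mathbf D\,\mathbf{Koszul}(c)\bigr)
&=(-1)^{r_1-r_2}\,\frac{\operatorname{td}(F_1)\operatorname{td}(F_1^\perp)}{\operatorname{td}(F_2)\operatorname{td}(F_2^\perp)}\cdot\frac{\tau(d)}{\operatorname{td}(F_1^\perp)\operatorname{td}(T_2)}\\
&=(-1)^{r_1-r_2}\,\frac{\Phi(\tau(c))}{\operatorname{td}(F_2)\operatorname{td}(T_2)}\\
&=\mathfrak{Fourier}\bigl(\underline{\mathrm{RR}}(c)\bigr).\qquad\blacksquare
\end{aligned}$$

## 7. Two remarks

Neither remark is used in the proof.

**The orientation.** The sign in (3) is trivial when $r_1\equiv r_2\pmod 2$, in particular for convolution algebras. In general it is forced. Since $\Phi$ is bijective and $\underline{\mathrm{RR}}[\mathcal O_Z]\ne0$, the identity of the Theorem cannot also hold with the opposite sign.

It is also the convention that the proof in [MR] needs. The last step of their Lemma 3.3.1 uses that the class of $F\times F^\perp$ in the Borel–Moore homology of $Q$ is independent of the subspace $F\subset V$. To see which orientation this requires, identify $V^\vee$ antilinearly with $V$ by a Hermitian form. Then $Q=\{|v+\xi|\le|v-\xi|\}$. The map $Q\to V$, $(v,\xi)\mapsto v-\xi$, is proper with closed balls as fibres, so it induces an isomorphism in Borel–Moore homology. For complex orientations, it has degree $(-1)^{\dim V-\dim F}$ on $F\times F^\perp$. The class that is independent of $F$ is therefore $(-1)^{\dim F}[F\times F^\perp]$, which corresponds to the conjugate orientation of $F$.

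**The injectivity hypothesis can fail.** Take $G=1$, $X=\mathbb P^1$ and $\dim V=2$. Let $F_1^\perp=X\times\ell$ for a line $\ell\subset V^\vee$. Let $F_2^\perp$ be the pullback of the tautological line bundle under a double cover $X\to\mathbb P(V^\vee)$ with two distinct points $y_1,y_2$ over $\ell$.

The surface $Z'\subset X\times X\times\ell$ has $X\times\{y_1\}\times\ell$ and $X\times\{y_2\}\times\ell$ among its irreducible components. Their classes are linearly independent in $\mathsf H_4(Z')$ but have the same image under (1). So the Theorem is strictly more general than [MR, Theorem 1.9.1].
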